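\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\lex}{\lessapprox}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\allowdisplaybreaks
\begin{document}

\title[Gaussian measures under the radial NLS on the ball]{Gaussian measures under the radial cubic Schr\"odinger flow on the ball: a phase transition at the Gibbs exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how the radial cubic NLS on the three-dimensional ball transports the Gaussian measure $\mu_\sigma$ with covariance $(-\Delta)^{-\sigma}$. The Gibbs measure corresponds to $\sigma=1$, and we show that this value is a sharp threshold. For $1\le\sigma<2$ the law of the solution stays absolutely continuous with respect to $\mu_\sigma$. For $\sigma$ slightly below $1$ a local flow still exists, but the law of the solution becomes singular instantly. The invariant measure method therefore stops exactly at the Gibbs regularity.
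\end{abstract}
\maketitle

\section{Introduction}

The aim of this paper is to decide which Gaussian measures keep their null sets under the flow of
\begin{equation}\label{nls}
iu_t+\Delta u=|u|^2u,\qquad u|_{t=0}=\phi,
\end{equation}
for radial functions on a ball $B\subset\mathbb R^3$ with Dirichlet conditions. We take the radius to be $\pi$. The normalized radial eigenfunctions of $-\Delta$ are then $e_n(x)=\sin(n|x|)/(\sqrt2\pi|x|)$, with eigenvalues $n^2$. Let $\mu_\sigma$ be the law of
\[
\phi=\sum_{n\ge1}z_ne_n,\qquad z_n=g_nn^{-\sigma},
\]
where the $g_n$ are independent normalized complex Gaussians. Almost surely $\phi\in H^r$ exactly for $r<\sigma-\frac12$, while the scaling regularity of \eqref{nls} is $r=\frac12$.

The Gibbs measure $e^{-\frac12\int|u|^4}d\mu_1$ is equivalent to $\mu_1$. Following \cite{LRS,B94,B96,T08}, Bourgain and Bulut used its invariance to solve the radial problem globally, on the disc for all powers \cite{BB1} and on $B$ for \eqref{nls} \cite{BB2}. Their method rests on one fact: what is typical for the Gaussian data is typical for the solution at every time. It is natural to ask for which other Gaussian laws this is true. The question has become more pressing since Burq, Camps, Sun and Tzvetkov \cite{BCST} constructed strong solutions of \eqref{nls} from data rougher than the Gibbs data.

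The study of quasi-invariant Gaussian measures for dispersive equations began with Tzvetkov \cite{T15}. For Schr\"odinger equations on tori see \cite{PTV,ST}, and see \cite{FT}, where quasi-invariance serves to globalize solutions. These results are all positive. Failure of quasi-invariance is known for models without dispersion \cite{OST}. The closest earlier result is that of Coe and Tolomeo \cite{CT}, who found the sharp threshold for the cubic Szeg\H o equation. We know of no earlier sharp threshold for a Schr\"odinger equation with a local nonlinearity.

\subsection{Main results of the present work}

For $q=(n_0,n_1,n_2,n_3)$ put $\gamma(q)=\int_Be_{n_0}e_{n_1}e_{n_2}e_{n_3}$, and define
\[
\omega_n^K=2\sum_{m\le K}\gamma(n,n,m,m)m^{-2\sigma},\qquad \omega_n=\omega_n^\infty,\qquad\lambda_n=n^2+\omega_n .
\]
For dyadic $K$ let $u^K=\sum_{n\le K}a_ne_n$ solve the truncated equation
\begin{equation}\label{trunc}
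i\dot a_n=(n^2+\omega_n-\omega_n^K)a_n+\sum_{n_1,n_2,n_3\le K}\gamma(n,n_1,n_2,n_3)a_{n_1}\bar a_{n_2}a_{n_3},\qquad a_n(0)=z_n.
\end{equation}
This is the Galerkin system with the mean field of the discarded modes retained. The correction $\omega_n-\omega_n^K$ tends to $0$ for each $n$. The system is Hamiltonian and conserves mass.

\begin{theorem}\label{thm1}
There is $\sigma_0<1$ with the following property. Let $\sigma_0<\sigma<2$. Almost surely there is $T^*\in(0,\infty]$ such that, for each $T<T^*$, the functions $u^K$ converge in $L^4([0,T]\times B)$ and in $C([0,T];H^r)$, $r<\sigma-\frac12$, to a solution of \eqref{nls} of the form
\begin{equation}\label{form}
u(t)=e^{-i\theta(t)}\sum_ne^{-i\lambda_nt}\big(z_n+w_n(t)\big)e_n .
\end{equation}
Here $\theta$ is real and $\sum w_ne_n\in C([0,T];H^{\sigma-\delta})$, with $\delta\le10^{-3}$.
\end{theorem}

The time $T^*$ is the lifespan of the system \eqref{sys} below, which has a unique solution. We define the transported measure by
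\[
\nu_t(E)=\mathbb P\big(t<T^*,\ u(t)\in E\big).
\]
Its total mass tends to $1$ as $t\to0$. Our main result is the following dichotomy.

\begin{theorem}\label{thm2}
\begin{itemize}
\item[(a)] If $1\le\sigma<2$, then $\nu_t$ is absolutely continuous with respect to $\mu_\sigma$ for every $t>0$.
\item[(b)] If $\sigma_0<\sigma<1$, then $\nu_t$ and $\mu_\sigma$ are mutually singular for every $0<t\le1$.
\end{itemize}
\end{theorem}

In particular, for $\sigma_0<\sigma<1$ no nonzero measure that is absolutely continuous with respect to $\mu_\sigma$ is invariant, or even quasi-invariant, under this flow.

Both theorems are local in time: we do not prove that $T^*=\infty$. The constant $\sigma_0$ is close to $1$ and has not been optimized. Theorem \ref{thm1} is not meant to improve the range in \cite{BCST}. It supplies the description of the solution needed for Theorem \ref{thm2}.

The threshold has a simple explanation. At frequency $N$ there are about $N^2$ nearly resonant quadruples. Each creates a four-point correlation of relative size $N^{1-2\sigma}$, unless the symbol $n_0^{2\sigma}-n_1^{2\sigma}+n_2^{2\sigma}-n_3^{2\sigma}$ is small. The sum of the squares is $N^{4-4\sigma}$. It is summable for $\sigma>1$ and unbounded for $\sigma<1$, and at $\sigma=1$ the symbol vanishes on resonances. The proof has three ingredients:
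\begin{itemize}
\item[(i)] A first order expansion in the manner of \cite{B96}, after a gauge transformation. Gauge transformations were used for this equation in \cite{BCST}. Here one deterministic shift per mode and one scalar phase suffice, because the remaining frequency shifts are treated as additional unknowns.
\item[(ii)] A single bound for nearly resonant quadrilinear sums (Lemma \ref{random}), which relies on the random tensor estimate of Deng, Nahmod and Yue \cite{DNY}. It controls both the nonlinearity and the Radon--Nikodym densities.
\item[(iii)] For $\sigma<1$, an explicit quartic statistic which detects the correlations. It is supported on resonances of the shifted frequencies $\lambda_n$, which we construct in Lemma \ref{family}.
\end{itemize}

\subsection*{Outline of the paper}
Section 2 fixes notation and collects deterministic tools. Section 3 contains the probabilistic estimates and Section 4 the estimate on the nonlinearity. Theorem \ref{thm1} is proved in Section 5, and the two parts of Theorem \ref{thm2} in Sections 6 and 7.

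\section{Preliminaries}

\subsection{Notation}
The letters $K,M,N$ denote dyadic integers, $n\sim N$ means $N/2<n\le N$, and $P_N$ restricts a sequence to $n\sim N$. Let $\delta=10^{-3}$ if $\sigma\le1$, and $\delta=10^{-3}\min(\sigma-1,2-\sigma)$ if $\sigma>1$. Let $\eta=\delta/C_1$, where $C_1$ is a large absolute constant, and let $\sigma_0=1-10^{-3}/C_1$. Thus $\sigma>1-\eta$ in all cases. Put
\[
s=\sigma-\delta,\qquad\beta=\tfrac12+\eta,\qquad a=\tfrac12-2\eta .
\]
We write $X\lex Y$ for $X\lesssim N_*^{C\eta}Y$, where $N_*$ is the largest frequency involved and $C$ is absolute. Implicit constants may depend on $\sigma$, on a fixed time $T$, on a bound for the remainder $w$, and on the sample of $(g_n)$. They never depend on $K$.

\subsection{The interaction coefficients}
We have $\gamma(q)=\pi^{-3}\int_0^\pi\prod_j\sin(n_jr)\,r^{-2}dr$. Define
\[
\gamma_\infty(m,m')=\frac1{2\pi^3}\int_0^\pi\frac{\sin mr\,\sin m'r}{r^2}dr,\qquad \rho_n(m,m')=\gamma(n,n,m,m')-\gamma_\infty(m,m').
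\]

\begin{lemma}\label{coef}
\begin{itemize}
\item[(i)] $|\gamma(q)|\lesssim\min_jn_j$, and $|\gamma(q)-\gamma(q')|\lesssim1+|q-q'|$.
\item[(ii)] If the entries of $q$ are $n,n',m,m'$ in some order and $|n-n'|\ge2(m+m')$, then $|\gamma(q)|\lesssim|n-n'|^{-2}$.
\item[(iii)] $|\gamma_\infty(m,m')|+|\rho_n(m,m')|\lesssim\min(m,m')$, and $|\rho_n(m,m')|\lesssim n^{-2}$ if $m+m'\le n$.
\item[(iv)] $\gamma(n,n,m,m)=\min(n,m)/(4\pi^2)+O(1)$, and for fixed $m$ the error term converges as $n\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
For $k\in\mathbb Z$, two integrations by parts on $[\pi,\infty)$ give
\[
\int_0^\pi\frac{\cos kr-1}{r^2}\,dr=-\frac\pi2|k|+\frac1\pi+O(\langle k\rangle^{-2}).
\]
Expanding the product of sines, we get
\[
\gamma(q)=-\frac1{32\pi^2}\sum_{\iota\in\{\pm1\}^4}\iota_0\iota_1\iota_2\iota_3\,|\iota\cdot q|+O\Big(\sum_\iota\langle\iota\cdot q\rangle^{-2}\Big).
\]
Summing first over the sign of the smallest entry gives (i). In (ii) the sign of $\iota\cdot q$ does not depend on the signs attached to $m$ and $m'$, so the main term vanishes. The same computation applies to $\gamma_\infty$ and to $\rho_n=-(2\pi^3)^{-1}\int_0^\pi\cos2nr\,\sin mr\,\sin m'r\,r^{-2}dr$, and gives (iii). In (iv) the error is $-\pi^{-3}\int_\pi^\infty\sin^2nr\,\sin^2mr\,r^{-2}dr$.
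\end{proof}

It follows that $0\le\omega_n\lesssim n^{3\eta}$.

\subsection{Arithmetic estimates}
Put $\Omega(q)=\lambda_{n_0}-\lambda_{n_1}+\lambda_{n_2}-\lambda_{n_3}$. We call $q$ \emph{unpaired} if $\{n_0,n_2\}\cap\{n_1,n_3\}=\emptyset$, and \emph{paired} otherwise. A \emph{block} is a set $\{q:n_j\sim N_j\}$, and we list its scales as $N^{(1)}\ge\dots\ge N^{(4)}$. The block is \emph{dominated} if $N^{(1)}>100N^{(2)}$. On a dominated block $|\gamma|\lesssim(N^{(1)})^{-2}$, by Lemma \ref{coef}(ii).

\begin{lemma}\label{count}
For each $\xi\in\mathbb R$, the number of pairs $n,n'\le N$ with $|\lambda_n\pm\lambda_{n'}-\xi|\le2$ is $\lex1$. For the minus sign we require $n\ne n'$.

Consequently, the number of unpaired $q$ in a block with $|\Omega(q)-\xi|\le2$ is $\lex N^{(3)}N^{(4)}$. It is $\lex N^{(3)}$ if one entry is prescribed, and $\lex1$ if two entries are prescribed.
\end{lemma}

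\begin{proof}
The nonzero integer $n^2\pm n'^2$ is $O(N^2)$ and lies in an interval of length $O(N^{3\eta})$. By the divisor bounds in $\mathbb Z$ and $\mathbb Z[i]$, each such integer has $O(N^\eta)$ representations. For the other claims, sum over the smallest free entries until two remain.
\end{proof}

\subsection{Description of the function spaces}
Fix $T$ and an interval $I\subset[0,T]$. For sequences of functions of time let
\[
\|w\|_{X^s(I)}^2=\sum_nn^{2s}\|w_n\|^2_{H^\beta(I)} .
\]
We write $\|w\|_{H^r}$ for the norm in $H^r(I;\ell^2)$. Recall that $H^\beta$ is an algebra which acts on $H^{\pm a}$, and that indicators of intervals act on $H^a$. The space $H^{-a}(I)$ is dual to the functions in $H^a$ supported in $I$. Moreover, for $t_0\in I$,
\begin{equation}\label{duh}
\Big\|\int_{t_0}^tf\Big\|_{H^\beta(I)}\lesssim|I|^\eta\|f\|_{H^{-a}(I)} .
\end{equation}
Fix a Schwartz function $\chi$ with $\chi\ge\frac12$ on $[0,T]$ and with $\hat\chi$ supported in $[-1,1]$.

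\begin{lemma}\label{transfer}
Consider an expression $\int\sum_qk(q)e^{it\Omega(q)}\prod_jf^j(t)\,dt$ with $|\Omega|\lesssim N^2$. Each factor $f^j$ is a scalar or a sequence indexed by one entry of $q$. Suppose that one factor lies in $H^a$ and is supported in $[0,T]$, and that each of the others is constant in time or lies in $H^\beta$. Then the expression is $\lex$ the product of the norms of the time dependent factors, multiplied by
\[
\sup_{\xi\in\mathbb R}\ \sup\Big|\sum_qk(q)\hat\chi(\xi-\Omega(q))\prod_jc^j\Big| .
\]
Here the constant factors are unchanged, and the others are replaced by arbitrary unit scalars or unit vectors of $\ell^2$.
\end{lemma}

\begin{proof}
Write the $H^a$ factor as $\chi\cdot(f/\chi)$ and take Fourier transforms in time. The transform of an $H^\beta$ factor lies in $L^1(\mathbb R;\ell^2)$. Once those variables are fixed, the transform of $f/\chi$ is integrated over an interval of length $O(N^2)$. By the Cauchy--Schwarz inequality this costs $N^{1-2a}=N^{4\eta}$.
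\end{proof}

When only two frequencies oscillate we can gain from the size of the phase.

\begin{lemma}\label{two}
Let $n\sim N_0$, $n'\sim N'$ and $N=\max(N_0,N')$. Let $\Omega=\lambda_n\pm\lambda_{n'}+\kappa$ with $|\kappa|\lesssim N^{1/2}$, where $n\ne n'$ for the minus sign. Then
\begin{equation}\label{two1}
\sum_{n,n'}\Big|\int h_nf_{n'}e^{it\Omega}dt\Big|\lex N^{-1/2}\|h\|_{H^a}\|f\|_{H^a}.
\end{equation}
If $f$ is a scalar function supported in $[0,T]$ and $c\in\ell^2$, then
\begin{equation}\label{two2}
\sum_{n,n'}\langle\Omega\rangle^{2a}|\hat f(\Omega)|^2\lex\|f\|_{H^a}^2,\qquad
\sum_{n,n'}|c_n||\hat f(\Omega)|\lex N^{-1/2}\|c\|_{\ell^2}\|f\|_{H^a}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $N$ is large. Then $|\Omega|\gtrsim N$. If $N_0$ and $N'$ are comparable, consecutive $\lambda_n$ differ by $\gtrsim N$. If they are not, then $|\Omega|\gtrsim N^2$.

Up to a constant, the integral in \eqref{two1} equals $\int\hat h_n(x-\lambda_n)\hat f_{n'}(-x\mp\lambda_{n'}-\kappa)\,dx$. By the Cauchy--Schwarz inequality in $(n,n')$ and then in $x$, it suffices to prove
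\[
\sup_x\sum_{n,n'}\langle x-\lambda_n\rangle^{-2a}\langle x\pm\lambda_{n'}+\kappa\rangle^{-2a}\lex N^{-1}.
\]
The two arguments differ by $\Omega$, so one of them is at least $|\Omega|/2$ in modulus. The sum over the corresponding index is $\lesssim\sum_{j\le N}(Nj)^{-2a}+N^{1-4a}\lex N^{-1}$. The sum over the other index is $\lesssim N^{1-2a}\lex1$.

The support condition gives $\langle\Omega\rangle^{2a}|\hat f(\Omega)|^2\lesssim\int\langle\tau\rangle^{2a}|\hat f(\tau)|^2\langle\tau-\Omega\rangle^{-2}d\tau$. Hence the first bound in \eqref{two2} follows from Lemma \ref{count}. The second follows from the first, because $\sum_{n'}\langle\Omega\rangle^{-2a}\lex N^{-1}$.
\end{proof}

\section{Probabilistic estimates}

Almost surely $|g_n|\lesssim n^\eta$. Hence, for $w$ bounded in $X^s$ and $b$ equal to $z$ or $w$,
\begin{equation}\label{sizes}
\sup_{n\sim N}\|b_n\|_{H^\beta}\lex N^{-s},\qquad\|P_Nb\|_{H^\beta}\lex N^{\frac12-\sigma},\qquad\sum_{n\sim N}\|b_n\|_{H^\beta}\lex1 .
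\end{equation}

We use the following case of the random tensor estimate \cite[Proposition 4.14]{DNY}; see also \cite{OW}. Let
\[
H_{jk}=\sum_{n,n'}h_{jknn'}g_n^\pm g_{n'}^\pm ,
\]
where $g^+=g$, $g^-=\bar g$, all indices are at most $N$, and $n\ne n'$ if the signs differ. Then for $\varepsilon>0$ and $p<\infty$, the $L^p$ norm of $\|H\|_{\ell^2\to\ell^2}$ is $\lesssim_{p,\varepsilon}N^\varepsilon\max\|h\|$. The maximum is over the four operators obtained by joining each of $n,n'$ either to $j$ or to $k$.

\begin{lemma}\label{random}
Let $k$ be a deterministic weight with $|k|\le1$, supported on the unpaired $q$ of a block with $|\Omega(q)-\xi|\le2$. Let each of $c^0,\dots,c^3$ be either the sequence $g$ or an arbitrary unit vector of $\ell^2$. Then
\[
\Big|\sum_qk(q)\,\bar c^0_{n_0}c^1_{n_1}\bar c^2_{n_2}c^3_{n_3}\Big|\lex
\begin{cases}(N^{(3)})^{1/2}&\text{if at most two factors are }g,\\ (N^{(3)}N^{(4)})^{1/2}&\text{otherwise.}\end{cases}
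\]
This holds almost surely, uniformly in the unit vectors and over any fixed family of weights having $(N^{(1)})^{O(1)}$ members for each block. It is also uniform in $\xi$ for weights of the form $k(q)\hat\chi(\xi-\Omega(q))$.
\end{lemma}

\begin{proof}
We use Lemma \ref{count} in each case. If at most one factor is $g$, bound one factor in $\ell^\infty$, choosing $g$ if it is present. If $c,c',c''$ are the other three, the sum is
\[
\lex\Big(\sum_q|c|^2\Big)^{1/2}\Big(\sum_q|c'|^2|c''|^2\Big)^{1/2}\lex(N^{(3)})^{1/2}.
\]
If two factors are $g$, apply the random tensor estimate. By Schur's test the operators with two indices on each side have norm $\lex1$, and those with one index on one side have norm $\lex(N^{(3)})^{1/2}$. If three or four factors are $g$, take the $\ell^2$ norm in the remaining index, if there is one. Since $q$ is unpaired, the second moment is $\lesssim\sum|k|^2\lex N^{(3)}N^{(4)}$, and hypercontractivity bounds all moments.

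In each case the bound fails with probability smaller than any negative power of $N^{(1)}$. The Borel--Cantelli lemma gives the almost sure statement. The parameter $\xi$ ranges over $|\xi|\lesssim(N^{(1)})^2$ and is handled by a net of polynomial size.
\end{proof}

Finally, Lemma \ref{coef}(iii) shows that $\sum_m\rho_n(m,m)(|z_m|^2-m^{-2\sigma})$ has variance $\lesssim n^{3-4\sigma}+n^{-4}$. The part with $m>K\ge n$ has variance $\lesssim K^{3-4\sigma}$. Hence almost surely
\begin{equation}\label{A0}
\Big|\sum_{m>K}\rho_n(m,m)(|z_m|^2-m^{-2\sigma})\Big|\lesssim\max(n,K)^{-\frac12+3\eta}
\end{equation}
for $K=0$ and for all dyadic $K\ge n$.

\section{Estimate on the nonlinearity}

We first rewrite \eqref{trunc}; all indices below are at most $K$. Put $a_n=e^{-i\theta-i\lambda_nt}b_n$, where $\theta(0)=0$ and
\begin{equation}\label{theta}
\dot\theta=2\sum_{m,m'}\gamma_\infty(m,m')\big(\bar a_ma_{m'}-1_{m=m'}m^{-2\sigma}\big).
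\end{equation}
Separating the terms with $n_1=n$ or $n_3=n$, we obtain
\begin{equation}\label{beq}
i\dot b_n=F_n(b)+A_nb_n,\qquad F_n=\cN_n+B_nb_n,
\end{equation}
where
\begin{align*}
\cN_n&=\sum_{n_1,n_3\ne n}\gamma(q)e^{it\Omega(q)}b_{n_1}\bar b_{n_2}b_{n_3},\qquad q=(n,n_1,n_2,n_3),\\
A_n&=2\sum_m\rho_n(m,m)\big(|b_m|^2-m^{-2\sigma}\big),\\
B_n&=2\sum_{m\ne m'}\rho_n(m,m')e^{it(\lambda_m-\lambda_{m'})}\bar b_mb_{m'}-b_n\sum_m\gamma(n,n,n,m)e^{it(\lambda_m-\lambda_n)}\bar b_m .
\end{align*}
We now remove the restriction on the indices. We regard $F$ as a trilinear form and decompose it dyadically. Let $\cN^u$ be the part of $\cN$ with $q$ unpaired.

\begin{proposition}\label{main}
Let each input of $F$ be either $z$ or a unit vector of $X^s(I)$, and consider a dyadic piece with output scale $N_0$ and largest scale $N_*$. There is $c>0$ such that its norm in $H^{-a}$ is
\begin{equation}\label{Fbound}
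\lesssim N_*^{-c}N_0^{-\sigma+\delta/2}.
\end{equation}
If $\sigma\le1$ and $w\in X^s([0,t])$, then moreover
\begin{equation}\label{refined}
\Big\|P_{N_0}\int_0^t\big(F(z+w)-\cN^u(z)\big)\Big\|_{\ell^2}\lesssim N_0^{-\sigma-1/30}.
\end{equation}
\end{proposition}

\begin{proof}
We test against a unit vector $h$ of $H^a$ supported in $I$. For \eqref{refined} we take $h=1_{[0,t]}h^0$ with $h^0\in\ell^2$. Lemma \ref{transfer} lets us fix $\Omega$ up to $O(1)$ whenever this is convenient.

\emph{The term $B_nb_n$.} Consider the first sum in $B_n$, with $m,m'$ at scales $M\ge M'$. By Lemma \ref{count}, Lemma \ref{coef}(iii) and \eqref{sizes}, its $H^{-a}$ norm is $\lex M'(MM')^{-s}\lex M^{-1+2\delta}$. If $M\ll n$ it is $\lex n^{-2}$. In the second sum the phase determines $m$ up to $O(1)$ values. This gives $\lex n^{-s}M^{1-s}$ for $M\lesssim n$, and $\lex M^{-2}$ for $M\gg n$. Thus each piece of $Bb$ is $\lex N_*^{-1+2\delta}N_0^{\frac12-\sigma}$, which is more than enough for both claims.

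\emph{Dominated blocks of $\cN$.} The inputs and the phase determine the output up to $O(1)$ values. By the last bound in \eqref{sizes}, the piece is $\lex N_*^{-2}$. This suffices for both claims. From now on the block is not dominated.

\emph{Unpaired terms.} Let $M_1\ge M_2\ge M_3$ be the scales of the inputs. Then $M_1$ is comparable to $N_*$, $N^{(3)}\le M_2$, $N^{(4)}\le M_3$ and $|\gamma|\lesssim M_3$. If all the inputs are $z$, Lemma \ref{random} gives
\[
\lex M_3(M_2M_3)^{1/2}(M_1M_2M_3)^{-\sigma}\lex N_*^{-\sigma}.
\]
This proves \eqref{Fbound}, and the term does not occur in \eqref{refined}. If some input is not $z$, then at most two of the four factors are Gaussian, and Lemma \ref{random} gives
\begin{equation}\label{onew}
\lex M_1^{-\sigma_1}M_3^{1-s}M_2^{\frac12-s}\lex N_*^{-\sigma_1}M_2^{-\frac12+2\delta}.
\end{equation}
Here $\sigma_1=\sigma$ if the highest input is $z$, and $\sigma_1=s$ otherwise. If $M_2\ge N_*^{1/10}$, this is $\lesssim N_*^{-s-1/25}$, which suffices for both claims.

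Suppose that $M_2<N_*^{1/10}$, so that $N_0$ is comparable to $N_*$. Freeze the two low indices. They contribute a phase $\kappa=O(N_*^{1/5})$ and a scalar factor $V\in H^\beta$. By \eqref{sizes}, the sum of $\sup|\gamma|\cdot\|V\|_{H^\beta}$ over these indices is $\lex N_*^{1/10}$. If the high input is not $z$, \eqref{two1} gives $\lex N_*^{-s-2/5}$. If it is $z$, then \eqref{Fbound} follows from \eqref{onew}. For \eqref{refined} we apply the second bound in \eqref{two2} to $f=1_{[0,t]}V$, and get $\lex N_*^{-\sigma-2/5}$.

\emph{Paired terms.} Here $n_2=m$ equals $n_1$ or $n_3$, and the remaining input has an index $n'\ne n$. Let $m\sim M$, $n'\sim N'$ and $N=\max(N_0,N')$. Freezing $m$ gives a scalar factor $V$, and
\[
\sum_{m\sim M}\sup|\gamma|\cdot\|V\|_{H^\beta}\lex U:=\min(N_0,N',M)\,M^{1-2\sigma}.
\]
By \eqref{two1} the piece is $\lex N^{-1/2}N'^{\frac12-\sigma}U$. If $N_0$ and $N'$ are comparable, this is $\lex N^{-\sigma}\min(1,N/M)$. Otherwise $M\gtrsim N$, since the block is not dominated, and the bound is $\lex M^{1-2\sigma}\lex M^{-\sigma}$. This proves \eqref{Fbound}.

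For \eqref{refined} use \eqref{two1} when the remaining input is $w$, and \eqref{two2} when it is $z$. In both cases we get $\lex N^{-1/2}N'^{-s}U$. The sum over $M$ and $N'$ is $\lesssim N_0^{-\sigma-1/3}$.
\end{proof}

\section{Proof of Theorem \ref{thm1}: convergence of the truncated solutions}

For $\sigma\le1$ the term $A_nz_n$ is not a bounded function of $w\in X^s$ with values in $X^s$. We therefore use the equation to compute $A_n$. Since $A_m$ is real, $\frac d{dt}|b_m|^2=2\operatorname{Im}(\bar b_mF_m)$. With $b=z+w$, \eqref{beq} becomes
\begin{equation}\label{sys}
i\dot w_n=F_n(b)+A_nb_n,\qquad\dot A_n=4\sum_m\rho_n(m,m)\operatorname{Im}\big(\bar b_mF_m(b)\big),
\end{equation}
with $w(0)=0$ and $A_n(0)=2\sum_m\rho_n(m,m)(|z_m|^2-m^{-2\sigma})$.

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $\alpha=\frac12-\frac34\delta$. We solve \eqref{sys}, without truncation, in the norm
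\[
\|w\|_{X^s(I)}+\sup_nn^\alpha\|A_n\|_{H^\beta(I)} .
\]
By \eqref{A0} the initial data have finite norm. By \eqref{Fbound},
\[
\sum_nn^{2s}\|F_n\|_{H^{-a}}^2\lesssim\sum_NN^{-\delta}<\infty .
\]
The term $A_nb_n$ is bounded in $X^s$, because $\sum n^{2s-2\alpha-2\sigma+2\eta}<\infty$. By Lemma \ref{coef}(iii), \eqref{sizes} and \eqref{Fbound},
\[
\|\dot A_n\|_{H^{-a}}\lesssim n^{-2}+\sum_{M\gtrsim n}M\cdot M^{\frac12-\sigma+\eta}M^{-\sigma+\delta/2}\lesssim n^{-\frac12+\frac\delta2+3\eta}\le n^{-\alpha-\delta/8}.
\]

All terms are multilinear, so the corresponding Lipschitz bounds hold on bounded sets. By \eqref{duh}, the integral form of \eqref{sys} is a contraction on $I=[t_0,t_0+\tau]$. The length $\tau$ depends only on the sample, on $T$, and on the size of $(w,A)$ at time $t_0$. This gives a unique maximal solution on an interval $[0,T^*)$.

The truncated solution satisfies \eqref{sys} with all indices at most $K$. Each estimate above has a negative power of the largest frequency to spare. Hence the truncated right-hand sides converge to the full ones, uniformly on bounded sets. The initial data converge by \eqref{A0}. Applying the contraction on finitely many intervals, we get $(w^K,A^K)\to(w,A)$ on $[0,T]$ for each $T<T^*$.

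The diagonal and off-diagonal parts of \eqref{theta} obey the estimates proved for $A_1$ and $B_1$, since $|\gamma_\infty(m,m')|\lesssim\min(m,m')$. Hence $\theta^K\to\theta$ uniformly. This gives \eqref{form} and convergence in $C([0,T];H^r)$.

Since $\sigma>\frac34$, we have $\int_B(\sum n^{-2\sigma}e_n^2)^2<\infty$. So the series $\sum e^{-i\lambda_nt}z_ne_n$ converges almost surely in $L^4([0,T]\times B)$, and also in $L^4(B)$ for each fixed $t$. Moreover $H^s\subset L^4(B)$. Thus $u^K\to u$ in $L^4([0,T]\times B)$, and we may pass to the limit in each equation of \eqref{trunc}.
\end{proof}

\section{Absolute continuity above the Gibbs exponent}

Fix $t<T^*$. Then $w^K$ is bounded in $X^s([0,t])$ for large $K$, and we write $b=b^K$. For real weights $\vartheta_n$ put $\psi(q)=\vartheta_{n_0}-\vartheta_{n_1}+\vartheta_{n_2}-\vartheta_{n_3}$. From \eqref{trunc} and the symmetry of $\gamma$,
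\begin{equation}\label{flux}
\sum_n\vartheta_n\big(|b_n(t)|^2-|z_n|^2\big)=\frac12\operatorname{Im}\sum_q\psi(q)\gamma(q)\int_0^te^{it'\Omega(q)}\bar b_{n_0}b_{n_1}\bar b_{n_2}b_{n_3}\,dt'.
\end{equation}
If $q$ is paired and $\psi(q)\ne0$, then its entries are $m,m,n,n'$ with $n\ne n'$. In that case $\psi=\pm(\vartheta_n-\vartheta_{n'})$ and $\Omega=\pm(\lambda_n-\lambda_{n'})$.

\begin{lemma}\label{fluxlem}
The contribution of a block to \eqref{flux} is bounded as follows.
\begin{itemize}
\item[(i)] A dominated block contributes $\lex\sup|\psi|\cdot(N^{(1)})^{-2-s}$.
\item[(ii)] The unpaired $q$ in any other block contribute
\[
\lex\sup|\psi|\cdot(N^{(1)})^{-2s}(N^{(3)})^{\frac12-s}(N^{(4)})^{\frac32-s}.
\]
\item[(iii)] The paired $q$ with $m\sim M$, $n\sim N$, $n'\sim N'$ contribute
\[
\lex\sup|\psi\gamma|\cdot(NN')^{-s}M^{1-2\sigma}.
\]
\end{itemize}
Part (ii) holds almost surely for any fixed family of weights as in Lemma \ref{random}.
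\end{lemma}

\begin{proof}
Apply Lemma \ref{transfer}, with $1_{[0,t]}$ as the factor in $H^a$. In (i), freeze the three smaller indices. These determine the largest one up to $O(1)$ values, and we use \eqref{sizes}. Part (ii) is Lemma \ref{random} together with $|\gamma|\lesssim N^{(4)}$. In (iii), freeze $m$ and use Lemma \ref{count} and \eqref{sizes}.
\end{proof}

\begin{proposition}\label{density}
Let $1\le\sigma<2$ and $t>0$. Almost surely on $\{t<T^*\}$, the quantities
\[
X^K=\sum_{n\le K}n^{2\sigma}\big(|b_n(t)|^2-|z_n|^2\big)
\]
are bounded as $K\to\infty$.
\end{proposition}

\begin{proof}
Let $\sigma>1$ and take $\vartheta_n=n^{2\sigma}$. We show that the blocks are summable. Write $N=N^{(1)}$ and $L=N^{(3)}$. A dominated block contributes $\lex N^{\sigma+\delta-2}$, which is summable. We now exclude these blocks.

\emph{Unpaired $q$ with $L\ge N^{1/10}$.} Lemma \ref{fluxlem}(ii) gives $\lex N^{2\delta}L^{-\min(2s-2,1/2)}$. This is a negative power of $N$ by the choice of $\delta$.

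\emph{Unpaired $q$ with $L<N^{1/10}$.} Freeze the two low indices, which costs a factor $\lex1$ by \eqref{sizes}. Call the high indices $n,n'$. By Lemma \ref{coef},
\[
|n-n'||\gamma|\lesssim L^2,\qquad\sum_{n'}|\gamma|\lesssim L^2,\qquad\sum_{n'}\gamma^2\lesssim L^3 .
\]
If $n$ and $n'$ enter $\Omega$ with opposite signs, then $|\psi\gamma|\lesssim N^{2\sigma-1}L^2$. Lemmas \ref{transfer} and \ref{count} then give $\lex N^{2\sigma-1-2s}L^2\le N^{-1/2}$.

If they enter with the same sign, then $|\Omega|\gtrsim N^2$, and we use $|\psi|\lesssim N^{2\sigma}$. When one of the high factors is $w$, the bound $|\hat f(\Omega)|\lesssim\langle\Omega\rangle^{-a}\|f\|_{H^a}$, valid for $f$ supported in $[0,t]$, gives
\[
\lex N^{2\sigma}\cdot N^{-1}L^2\cdot N^{\frac12-\sigma}N^{-s}\le N^{-1/4}.
\]
When both are $z$, the first bound in \eqref{two2} and the Cauchy--Schwarz inequality give
\[
\lex\Big(\sum_{n,n'}\gamma^2\langle\Omega\rangle^{-2a}\Big)^{1/2}\lex(L^3/N)^{1/2}\le N^{-1/4}.
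\]

\emph{Paired $q$.} Use the notation of Lemma \ref{fluxlem}(iii), with $N\ge N'$. If $N$ and $N'$ are comparable, Lemma \ref{coef} gives $|\psi\gamma|\lesssim N^{2\sigma-1}\min(M,N)^2$. The sum over $M$ is then $\lex N^{2\delta}(N^{-1}+N^{2-2\sigma})$. If $N'\ll N$, then $M\gtrsim N$ and $|\psi\gamma|\lesssim N^{2\sigma}N'$. The sum over $M$ is then $\lex(NN')^{1-s}$. Both bounds are summable, and this settles the case $\sigma>1$.

If $\sigma=1$, conservation of the Hamiltonian of \eqref{trunc} gives
\[
X^K=\tfrac12\|u^K(0)\|_{L^4}^4-\tfrac12\|u^K(t)\|_{L^4}^4-\sum_{n\le K}(\omega_n-\omega_n^K)\big(|b_n(t)|^2-|z_n|^2\big).
\]
The $L^4$ norms are bounded by the end of Section 5. The last sum is $O(K^{-1})$, since $\omega_n-\omega_n^K\lesssim n/K$ and $\sum n(|z_n||w_n|+|w_n|^2)\lesssim1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(a)]
Let $f\ge0$ be a bounded continuous function of finitely many coefficients. The flow of \eqref{trunc} preserves Lebesgue measure on $\mathbb C^K$. The density of $(z_n)_{n\le K}$ is proportional to $\exp(-\sum n^{2\sigma}|z_n|^2)$. A change of variables therefore gives, for large $K$,
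\[
\mathbb E\big[1_{\{X^K\le R\}}f(u^K(t))\big]\le e^R\int f\,d\mu_\sigma .
\]
Let $G_R$ be the event that $t<T^*$ and $X^K\le R$ for all large $K$. Fatou's lemma gives $\mathbb E[1_{G_R}f(u(t))]\le e^R\int f\,d\mu_\sigma$. Hence the law of $u(t)$ restricted to $G_R$ is at most $e^R\mu_\sigma$. By Proposition \ref{density}, the events $G_R$ exhaust $\{t<T^*\}$ up to a null set.
\end{proof}

\section{Singularity below the Gibbs exponent}

In this section $\sigma_0<\sigma<1$ and $0<t\le1$ are fixed. We first show that at high frequency $w(t)$ is close to an explicit cubic polynomial in the data. Put
\[
E(\Omega)=\int_0^te^{it'\Omega}dt',\qquad w^{(1)}_n=-i\int_0^t\cN^u_n(z)\,dt'-itA_n(0)z_n .
\]

\begin{proposition}\label{second}
Almost surely on $\{t<T^*\}$, $\|P_N(w(t)-w^{(1)})\|_{\ell^2}\lesssim N^{-\sigma-1/30}$.
\end{proposition}

\begin{proof}
By \eqref{sys} and \eqref{refined}, we only need to bound $A_n(0)w_n$ and $(A_n(t')-A_n(0))b_n$ for $t'\le t$. The first has norm $\lesssim N^{-\alpha-s}$, which suffices.

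For the second, apply Lemma \ref{fluxlem} with $\vartheta_m=\rho_n(m,m)1_{m\sim M_0}$, where $M_0\gtrsim n$. Then $|\psi|\lesssim M_0$. Moreover $\psi=0$ unless one of the indices is at scale $M_0$, and in the paired case this index is not the repeated one. In (iii) we have $|\gamma|\lesssim\min(N,N',M)$, and $M\gtrsim\max(N,N')$ if $N,N'$ are not comparable and the block is not dominated. Summing the three bounds gives $\lesssim M_0^{-1+5\delta}$. The indices $m\le n/2$ contribute $O(n^{-2})$. Letting $K\to\infty$, we get
\[
|A_n(t')-A_n(0)|\lesssim n^{-1+5\delta}.
\]
The second term therefore has norm $\lesssim N^{-\sigma-\frac12+6\delta}$.
\end{proof}

Next we construct resonances. The shifts $\omega_n$ are now unbounded, so the resonances of the squares $n^2$ cannot be used directly. In the rest of the section $\psi(q)=n_0^{2\sigma}-n_1^{2\sigma}+n_2^{2\sigma}-n_3^{2\sigma}$.

\begin{lemma}\label{family}
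For large $N$ there is a set $\cQ_N$ of quadruples with $N\le n_2<n_3<n_1<n_0\le12N$ such that
\[
|\cQ_N|\gtrsim N^{1+\sigma},\qquad|\Omega(q)|\le2,\qquad\gamma(q)\gtrsim N,\qquad|\psi(q)|\gtrsim N^{3\sigma-1}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{coef}(iv) there are constants $\kappa_1,\kappa_2$ with
\[
\omega_n=\kappa_1n^{2-2\sigma}+\kappa_2+o(1).
\]
Let $D=\varepsilon N^\sigma$, where $\varepsilon>0$ is small. Choose coprime integers $x\in[D,2D]$ and $x'\in[4D,5D]$. Choose also one of $\gtrsim N/D$ disjoint windows $W\subset[N,2N]$, each consisting of $x$ consecutive integers. There are $\gtrsim DN\gtrsim N^{1+\sigma}$ choices in all.

For each integer $j$ there is exactly one $n_2\in W$ for which $n_1=(j+x'n_2)/x$ is an integer. Put $n_0=n_1+x$ and $n_3=n_2+x'$. Then
\[
\Omega(q)=2j+x^2-x'^2+\Theta,\qquad\Theta=\omega_{n_1+x}-\omega_{n_1}-\omega_{n_2+x'}+\omega_{n_2}.
\]
As $j$ ranges over $|j|\le20D^2$, we have $n_1=(x'/x)n_2+O(D)$. So $n_1$ and $n_2$ vary by $O(D)$, and $\Theta$ varies by
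\[
O(D^2N^{-2\sigma})+o(1)=O(\varepsilon^2)+o(1)\le1 .
\]
Since $|\Theta|=o(D^2)$, some $j$ in this range gives $|\Omega(q)|\le2$. Fix such a $j$. Different choices of $(x,x',W)$ give different quadruples.

The ratio $n_1/n_2$ lies in $[2-o(1),5+o(1)]$, which gives the ordering. By Lemma \ref{coef}(i) and (iv), $\gamma(q)=\gamma(n_1,n_1,n_2,n_2)+O(D)\gtrsim N$. Finally $xn_1=x'n_2+O(D^2)$, so Taylor's formula gives
\[
\psi(q)=2\sigma x'n_2\big(n_1^{2\sigma-2}-n_2^{2\sigma-2}\big)+O(D^2N^{2\sigma-2}).
\]
As $\sigma\ne1$ and $D=o(N)$, this has modulus $\gtrsim DN^{2\sigma-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(b)]
For $q\in\cQ_N$ put
\[
d_q=\frac{2i\,\gamma(q)\,\overline{E(\Omega(q))}\,\psi(q)}{(n_0n_1n_2n_3)^\sigma},\qquad c_q=|\cQ_N|^{-1/2}\,\frac{\bar d_q}{|d_q|}.
\]
Since $|\Omega|t\le2$, we have $|E(\Omega)|\ge t/2$. Hence $|d_q|\gtrsim tN^{-\sigma}$. Define
\[
S_N(y)=\sum_{q\in\cQ_N}c_q\,\bar y_{n_0}y_{n_1}\bar y_{n_2}y_{n_3}.
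\]
For $v=\sum v_ne_n$ let $\tilde v_n=n^\sigma e^{i\lambda_nt}v_n$. Put $R_N=N^{(1-\sigma)/4}$ and
\[
\Sigma=\{v:\ |S_N(\tilde v)|>R_N\ \text{for all large dyadic }N\}.
\]
If $v$ has law $\mu_\sigma$, the $\tilde v_n$ are independent normalized Gaussians. The monomials in $S_N$ are then orthonormal, so $\mathbb E|S_N(\tilde v)|^2=1$. Therefore $\mu_\sigma(\Sigma)=0$. It remains to show that $u(t)\in\Sigma$ almost surely on $\{t<T^*\}$.

The phase $\theta(t)$ cancels in $S_N$, so $S_N(\widetilde{u(t)})=S_N(g+y)$ with $y_n=n^\sigma w_n(t)$. On the indices involved, $\|y\|_{\ell^2}\lesssim N^\delta$. We expand in powers of $y$.

By Chebyshev's inequality and the Borel--Cantelli lemma, $|S_N(g)|\le R_N$ for all large $N$. The terms with at least two factors $y$ contain at most two Gaussians. By Lemma \ref{random} they are
\[
\lex|\cQ_N|^{-1/2}N^{1/2}N^{4\delta},
\]
which tends to $0$. The real-linear differential $dS_N(g)$ satisfies $\mathbb E\|dS_N(g)\|^2\lesssim1$, so $\|dS_N(g)\|\le N^\delta$ for all large $N$. By Proposition \ref{second} we may thus replace $y$ in the linear term by $y^{(1)}_n=n^\sigma w_n^{(1)}$, with an error $o(1)$. We have shown that
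\begin{equation}\label{expand}
|S_N(g+y)|\ge|Z_N|-R_N-o(1),\qquad Z_N=\operatorname{Re}\,dS_N(g)[y^{(1)}].
\end{equation}

The random variable $Z_N$ is a polynomial of degree six in $g$, and we compute its mean. The term $-itA_n(0)g_n$ contributes nothing, because $A_n(0)$ depends only on the moduli $|g_m|$ and the entries of $q$ are distinct. The other part of $y_n^{(1)}$ is
\[
-i\sum_{(n,k_1,k_2,k_3)\text{ unpaired}}\gamma\,E(\Omega)\,n^\sigma(k_1k_2k_3)^{-\sigma}g_{k_1}\bar g_{k_2}g_{k_3}.
\]
Insert it in the slot $n_1$ of the monomial indexed by $q$. The mean is nonzero only if $\{k_1,k_3\}=\{n_0,n_2\}$ and $k_2=n_3$. The contribution is
\[
-2i\gamma(q)\,\overline{E(\Omega(q))}\,n_1^{2\sigma}(n_0n_1n_2n_3)^{-\sigma}.
\]
The slot $n_3$ is the same with $n_3^{2\sigma}$ in place of $n_1^{2\sigma}$. The conjugated slots $n_0$ and $n_2$ give the opposite sign. The four contributions add up to $d_q$, and so
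\[
\mathbb EZ_N=|\cQ_N|^{-1/2}\sum_{q\in\cQ_N}|d_q|\gtrsim tN^{\frac{1+\sigma}2-\sigma}=tR_N^2 .
\]

The Carbery--Wright inequality \cite{CW} states that a real polynomial $Z$ of degree at most $k$ in Gaussian variables satisfies $\mathbb P(|Z|\le\varepsilon\|Z\|_{L^2})\lesssim k\varepsilon^{1/k}$. The constant does not depend on the number of variables, so the inequality extends to $L^2$ limits of such polynomials. Since $\|Z_N\|_{L^2}\ge\mathbb EZ_N$,
\[
\mathbb P(|Z_N|\le3R_N)\lesssim(tR_N)^{-1/6}.
\]
This is summable over dyadic $N$. By \eqref{expand} and the Borel--Cantelli lemma, $u(t)\in\Sigma$ almost surely on $\{t<T^*\}$. Thus $\nu_t$ is carried by the $\mu_\sigma$-null set $\Sigma$.
\end{proof}

\begin{remark}
The sign of the nonlinearity was not used. Both theorems also hold for the focusing equation, with $\gamma$ replaced by $-\gamma$ throughout.
\end{remark}

\end{document}
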